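# A SHORT PROOF OF DETTE'S IDENTITIES AND BOUNDS FOR HAHN AND KRAWTCHOUK POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Dette found four sum of squares identities for the Hahn polynomials. He deduced that, up to an explicit degree, these polynomials attain their maximum modulus on $[0,N]$ at an endpoint. We derive both results from the defining series, using two contiguous relations and the formula for the variance of a two-point distribution. The identities become telescoping sums, and the bound follows by comparing consecutive terms of one sequence. The same argument covers the Hahn–Eberlein, dual Hahn and Krawtchouk polynomials.

*AMS Subject Classification:* 33C45

*Keywords and phrases:* Hahn polynomials, Krawtchouk polynomials, contiguous relations, sums of squares.

## 1. Introduction

Let $N\ge1$ be an integer, let $\alpha,\beta>-1$, and put $s=\alpha+\beta+1$. With $(a)_k=a(a+1)\cdots(a+k-1)$ and

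$$F(a,b,c;d,e)=\sum_{k\ge0}\frac{(a)_k(b)_k(c)_k}{k!\,(d)_k(e)_k},$$

the Hahn polynomials are

$$Q_n(x,\alpha,\beta,N)=F(-n,\,n+s,\,-x;\ \alpha+1,\,-N)\qquad(n=0,\ldots,N),\tag{1.1}$$

where the sum stops at $k=n$. For $0<p<1$ and $q=1-p$, the Krawtchouk polynomials are

$$k_n(x,p,N)=\lim_{\tau\to\infty}Q_n(x,p\tau,q\tau,N).\tag{1.2}$$

Zaremba (1975) proved that $|Q_n|\le1$ at the integers $0,\ldots,N$ when $n(n+1)\le N$, under restrictions on $\alpha$ and $\beta$. Dette (1994) obtained four analogues of $\cos^2+\sin^2=1$ for the Hahn polynomials (his Theorem 3.1). From them he derived a sharp bound on the whole interval $[0,N]$ (his Theorem 3.2), which has since been used in least squares approximation; see Goertz (2019).

Dette's proof starts from general identities for orthogonal polynomials, established separately in Dette (1993). It then identifies the orthonormal polynomials of four measures and evaluates ratios of their Hankel determinants, including determinants attached to boundary points of the moment space.

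The proof below starts from (1.1) and quotes no other result. It uses no measures, determinants or orthogonality. In Section 2 we construct a sequence $E_0=1,E_1,E_2,\ldots$ in which any two neighbours are combinations of the same two squares. In Section 3, subtracting neighbours gives the four identities and comparing neighbours gives the bound. The comparison yields one inequality for all degrees, which contains Theorems 3.2, 3.4 and 3.8 of Dette (1994). Section 4 treats the limit (1.2).

The ingredients are classical. Relations like those of Lemma 2.1 are Christoffel and Geronimus transformations; for the Hahn family see Oste and Van der Jeugt (2016) and Crampé, Morey, Vinet and Zaimi (2025). Bounding a function by a monotone sum of two squares is Sonin's device (Szegő (1975), §7.31), applied here in the degree rather than in $x$. Our sequence is a real form of Szegő's recurrence on the unit circle, and its constants encode the canonical moments of Dette and Studden (1997). It is known that a sign condition on that recurrence gives positive Chebyshev expansions, and hence endpoint bounds; see Xu (2026), Section 2, for a recent account. The contribution of this note is the direct derivation, which needs none of this theory.

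## 2. Preliminaries

Put $t=x/N$ and

$$\begin{aligned}
P_n&=Q_n(x,\alpha,\beta,N), & R_n&=\frac{Q_n(x-1,\alpha+1,\beta,N-1)}{\alpha+1},\\
S_n&=Q_n(x,\alpha,\beta+1,N-1),\qquad & U_n&=\frac{Q_{n-1}(x-1,\alpha+1,\beta+1,N-2)}{(\alpha+1)(N-1)}.
\end{aligned}$$

We also use the constants

$$\alpha_n=n+\alpha+1,\quad \beta_n=n+\beta+1,\quad \gamma_n=(n+s)(N-n),\quad \delta_n=n(N+n+s).$$

The formula for $U_n$ applies to $1\le n\le N-1$. At the two ends we set $U_0=0$ and let the symbol $\gamma_NU_N$ stand for the polynomial $(S_{N-1}-P_N)/t$.

**Lemma 2.1.** *For $n=0,\ldots,N-1$,*

$$P_n=(1-t)S_n+t\alpha_nR_n=S_n+t\delta_nU_n,\tag{2.1}$$

$$P_{n+1}=(1-t)S_n-t\beta_nR_n=S_n-t\gamma_{n+1}U_{n+1}.\tag{2.2}$$

**Proof.** For terminating series, with $d$ and $e$ indeterminates, we have

$$F(a,b-1,c;d,e)=\Big(1-\frac ce\Big)F(a,b,c;d,e+1)+\frac{c(d-a)}{de}F(a,b,c+1;d+1,e+1),\tag{2.3}$$

$$F(a,b+1,c;d,e+1)=F(a,b,c;d,e)+\frac{ac(e-b)}{de(e+1)}F(a+1,b+1,c+1;d+1,e+2).\tag{2.4}$$

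To check these, expand in the polynomials $(c)_k$, using $c(c+1)_k=(c)_{k+1}$ and $(e-c)(c)_k=(e+k)(c)_k-(c)_{k+1}$. On each side the coefficient of $(c)_0$ is $1$. The coefficients of $(c)_{k+1}$ in (2.3) and (2.4) have the respective common factors

$$\frac{(a)_k(b)_k}{(k+1)!\,(d)_{k+1}(e)_{k+1}}\qquad\text{and}\qquad\frac{(a)_{k+1}(b+1)_k}{(k+1)!\,(d)_{k+1}(e)_{k+2}}.$$

Removing them leaves the evident equations

$$\begin{aligned}
(a+k)(b-1)&=\big[(a+k)(b+k)-(k+1)(d+k)\big]+(k+1)(d-a),\\
e(b+k+1)&=b(e+k+1)+(k+1)(e-b).
\end{aligned}$$

Now set $(c,d,e)=(-x,\alpha+1,-N)$, so that $c/e=t$. Taking $\{a,b\}=\{-n,\,n+s+1\}$ in (2.3), in both orders, gives the first equalities in (2.1) and (2.2). Taking $\{a,b\}=\{-n,\,n+s\}$ in (2.4), in both orders, gives

$$S_n=P_n-t\delta_nU_n,\qquad S_{n-1}=P_n+t\gamma_nU_n\qquad(1\le n\le N-1).$$

No denominator vanishes, because each series stops by the degree of the Hahn polynomial it becomes. The two remaining cases hold by our conventions for $U_0$ and $\gamma_NU_N$. ∎

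**Lemma 2.2.** *For $n=0,\ldots,N-1$,*

$$E_{2n}:=(1-t)S_n^2+t\alpha_n^2R_n^2=P_n^2+t(1-t)(\delta_nU_n)^2,\tag{2.5}$$

$$E_{2n+1}:=(1-t)S_n^2+t\beta_n^2R_n^2=P_{n+1}^2+t(1-t)(\gamma_{n+1}U_{n+1})^2.\tag{2.6}$$

*In particular $E_0=1$.*

**Proof.** A second moment is the squared mean plus the variance:

$$(1-t)y^2+tz^2=\{y+t(z-y)\}^2+t(1-t)(z-y)^2 .$$

Take $y=S_n$. For $z=\alpha_nR_n$, (2.1) says that the mean is $P_n$ and that $z-y=\delta_nU_n$. For $z=-\beta_nR_n$, (2.2) says that the mean is $P_{n+1}$ and that $z-y=-\gamma_{n+1}U_{n+1}$. ∎

## 3. Identities and bounds for Hahn polynomials

Define the weights

$$g_\ell=\prod_{j=0}^{\ell-1}\frac{\alpha_j}{\beta_j}=\frac{(\alpha+1)_\ell}{(\beta+1)_\ell},\qquad 
w_\ell=\prod_{j=1}^{\ell}\frac{\gamma_j}{\delta_j}=\binom{N-1}{\ell}\frac{(s+1)_\ell}{(N+s+1)_\ell}.$$

Three of Dette's identities use the normalization $h_\ell(x,\alpha,\beta,N)=\frac{(\alpha+1)_\ell}{(\beta+1)_\ell}Q_\ell(x,\alpha,\beta,N)$. To match it we write

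$$\begin{aligned}
\hat P_\ell&:=g_\ell P_\ell=h_\ell(x,\alpha,\beta,N), &
\hat R_\ell&:=g_\ell\alpha_\ell R_\ell=h_\ell(x-1,\alpha+1,\beta,N-1),\\
\hat S_\ell&:=\frac{g_\ell S_\ell}{\beta_\ell}=\frac{h_\ell(x,\alpha,\beta+1,N-1)}{\beta+1},\quad &
\hat U_\ell&:=g_\ell U_\ell=\frac{h_{\ell-1}(x-1,\alpha+1,\beta+1,N-2)}{(\beta+1)(N-1)}.
\end{aligned}$$

**Theorem 3.1** (Dette). *The following identities hold for all $x$.*

*a) For $n=1,\ldots,N-1$:*

$$\sum_{\ell=1}^{n-1}(w_{\ell-1}^2-w_\ell^2)\hat P_\ell^2+(1-t)\sum_{\ell=0}^{n-1}(\beta_\ell^2-\alpha_\ell^2)w_\ell^2\hat S_\ell^2
=1-w_{n-1}^2\big\{\hat P_n^2+t(1-t)\gamma_n^2\hat U_n^2\big\}.$$

*b) For $n=0,\ldots,N-1$:*

$$\sum_{\ell=1}^{n}(w_{\ell-1}^2-w_\ell^2)P_\ell^2+t\sum_{\ell=0}^{n-1}(\alpha_\ell^2-\beta_\ell^2)w_\ell^2R_\ell^2
=1-w_n^2\big\{(1-t)S_n^2+t\alpha_n^2R_n^2\big\}.$$

*c) For $n=0,\ldots,N-2$:*

$$t(1-t)\sum_{\ell=1}^{n}(\gamma_\ell^2-\delta_\ell^2)\hat U_\ell^2+(1-t)\sum_{\ell=0}^{n}(\beta_\ell^2-\alpha_\ell^2)\hat S_\ell^2
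=1-\big\{\hat P_{n+1}^2+t(1-t)\gamma_{n+1}^2\hat U_{n+1}^2\big\}.$$

*d) For $n=0,\ldots,N-1$:*

$$\sum_{\ell=1}^{n}(w_{\ell-1}^2-w_\ell^2)\hat P_\ell^2+(1-t)\sum_{\ell=0}^{n-1}(\beta_\ell^2-\alpha_\ell^2)w_\ell^2\hat S_\ell^2
=1-w_n^2\big\{(1-t)\beta_n^2\hat S_n^2+t\hat R_n^2\big\}.$$

**Proof.** By Lemma 2.2, both $E_{2\ell-1}$ and $E_{2\ell}$ are combinations of $P_\ell^2$ and $U_\ell^2$. Likewise, both $E_{2\ell}$ and $E_{2\ell+1}$ are combinations of $S_\ell^2$ and $R_\ell^2$. Since $w_\ell\delta_\ell=w_{\ell-1}\gamma_\ell$ and $g_{\ell+1}\beta_\ell=g_\ell\alpha_\ell$, we can eliminate either square from each pair:

$$\begin{aligned}
(w_{\ell-1}^2-w_\ell^2)P_\ell^2&=w_{\ell-1}^2E_{2\ell-1}-w_\ell^2E_{2\ell},\\
t(1-t)(\gamma_\ell^2-\delta_\ell^2)U_\ell^2&=E_{2\ell-1}-E_{2\ell},\\
(1-t)(\beta_\ell^2-\alpha_\ell^2)\hat S_\ell^2&=g_\ell^2E_{2\ell}-g_{\ell+1}^2E_{2\ell+1},\\
t(\alpha_\ell^2-\beta_\ell^2)R_\ell^2&=E_{2\ell}-E_{2\ell+1}.
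\end{aligned}$$

After these substitutions, the left sides of a), b), c) and d) telescope respectively to

$$1-g_n^2w_{n-1}^2E_{2n-1},\qquad 1-w_n^2E_{2n},\qquad 1-g_{n+1}^2E_{2n+1},\qquad 1-g_n^2w_n^2E_{2n}.$$

By (2.5) and (2.6), these are the right sides. ∎

Dette writes the coefficients out in full. From

$$\delta_\ell+\gamma_\ell=N(2\ell+s),\qquad \delta_\ell-\gamma_\ell=2\ell^2+s(2\ell-N)\tag{3.1}$$

and the formula for $w_\ell$, we get

$$w_{\ell-1}^2-w_\ell^2=(\delta_\ell^2-\gamma_\ell^2)\frac{w_{\ell-1}^2}{\delta_\ell^2}
=\frac{2\ell+s}{N}\{2\ell^2+s(2\ell-N)\}\left\{\binom N\ell\frac{(s+1)_{\ell-1}}{(N+s+1)_\ell}\right\}^2 .$$

Also

$$\beta_\ell^2-\alpha_\ell^2=(\beta-\alpha)(2\ell+s+1),\qquad 
\frac{w_{n-1}\gamma_n}{N-1}=\binom{N-2}{n-1}\frac{(s+1)_n}{(N+s+1)_{n-1}}.$$

With these values, a)–d) agree term by term with his Theorem 3.1, once the index in the first sum of c) is shifted by one. He also lists $n=0$ in a), but that case involves the undefined polynomial $h_{-1}$.

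The bound follows directly from Lemma 2.2, without Theorem 3.1.

**Theorem 3.2.** *For $n=0,\ldots,N$ and $x\in[0,N]$,*

$$|Q_n(x,\alpha,\beta,N)|\le\max\left\{1,\frac{(\beta+1)_n}{(\alpha+1)_n}\right\}\ \prod_{j=1}^{n-1}\max\left\{1,\frac{j(N+j+s)}{(j+s)(N-j)}\right\}.\tag{3.2}$$

*In particular (Dette), if $\alpha+\beta>-1$ and*

$$n\le n(\alpha,\beta,N):=\tfrac12\Big\{1-\alpha-\beta+\sqrt{(\alpha+\beta+1)(\alpha+\beta+2N+1)}\Big\},$$

*then for all $x\in[0,N]$*

$$|Q_n(x,\alpha,\beta,N)|\le\max\left\{1,\frac{(\beta+1)_n}{(\alpha+1)_n}\right\}
=\max\big\{|Q_n(0,\alpha,\beta,N)|,\ |Q_n(N,\alpha,\beta,N)|\big\}.\tag{3.3}$$

**Proof.** We may assume $n\ge1$. For $0\le t\le1$, every term in (2.5) and (2.6) is nonnegative. Comparing term by term gives

$$P_n^2\le E_{2n-1},\qquad E_{2j+1}\le\max\{1,\beta_j/\alpha_j\}^2E_{2j},\qquad E_{2j}\le\max\{1,\delta_j/\gamma_j\}^2E_{2j-1},$$

where $0\le j<N$ in the second inequality and $1\le j<N$ in the third. Since $E_0=1$,

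$$|P_n|\le\prod_{j=0}^{n-1}\max\{1,\beta_j/\alpha_j\}\ \prod_{j=1}^{n-1}\max\{1,\delta_j/\gamma_j\}.\tag{3.4}$$

The ratios $\beta_j/\alpha_j$ all lie on the same side of $1$, so this is (3.2).

Now let $s>0$. By (3.1), $\delta_j\le\gamma_j$ whenever

$$0\le j\le\tfrac12\big\{-s+\sqrt{s(s+2N)}\big\}=n(\alpha,\beta,N)-1 .$$

Hence the second product in (3.4) equals $1$ for $n\le n(\alpha,\beta,N)$.

Finally, $P_n(0)=1$ by (1.1). At $t=1$, (2.1) and (2.2) give $P_{j+1}(N)=-(\beta_j/\alpha_j)P_j(N)$. Thus $|P_n(N)|=(\beta+1)_n/(\alpha+1)_n$, which is the equality in (3.3). ∎

The next three remarks recover Dette's Theorems 3.4, 3.8 and 3.9.

**Remark 3.3.** Let $\alpha+\beta\le-1$, so that $-1<s\le0$. Then $\delta_j-\gamma_j=2j(j+s)-sN>0$ for $j\ge1$, and (3.2) becomes

$$|Q_n(x,\alpha,\beta,N)|\le\max\left\{1,\frac{(\beta+1)_n}{(\alpha+1)_n}\right\}\frac{(n-1)!\,(N+s+1)_{n-1}}{(s+1)_{n-1}(N-n+1)_{n-1}}.$$

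**Remark 3.4.** The Hahn–Eberlein polynomials are given by (1.1) with $\alpha,\beta<-N$. In this range $\alpha_j,\beta_j$ $(0\le j<N)$ and $\gamma_j,\delta_j$ $(1\le j<N)$ are all negative. The ratios in (3.4) remain positive, and the proofs of Theorem 3.1 and of (3.2) are unchanged. The condition $\delta_j/\gamma_j\le1$ now means $\delta_j-\gamma_j\ge0$. If $s<-2N$, this holds up to the smaller root of the quadratic in (3.1). Therefore (3.3) holds for

$$n\le1+\tfrac12\big\{-s-\sqrt{s(s+2N)}\big\}.$$

**Remark 3.5.** In this remark let $P_n=F(-n,-y,y+s;\alpha+1,-N)$ be the dual Hahn polynomial in $\lambda=y(y+s)$, with $\alpha,\beta>-1$. Put

$$t=\frac{\lambda}{N(N+s)},\quad\alpha_n=n+\alpha+1,\quad\beta_n=N+\beta-n,\quad\gamma_n=N-n,\quad\delta_n=n.$$

The standard recurrence (Koekoek and Swarttouw (1996), §1.6) reads

$$\lambda P_n=\gamma_n\alpha_n(P_n-P_{n+1})-\delta_n\beta_{n-1}(P_{n-1}-P_n)\qquad(0\le n<N).$$

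For $0<t<1$, define $S_n$ and $R_n$ by the first equalities in (2.1) and (2.2). Then $P_n-P_{n+1}=t(N+s)R_n$, and the recurrence becomes

$$\gamma_n(\alpha_nR_n-P_n)=\delta_n(\beta_{n-1}R_{n-1}+P_n).$$

Multiplying by $t/(1-t)$ gives $\gamma_n(P_n-S_n)=\delta_n(S_{n-1}-P_n)$. So $S_0=1$, and $U_n$ can be chosen to satisfy the remaining equalities of Lemma 2.1. Hence (3.4) holds for $0<t<1$, and by continuity for $0\le t\le1$.

If $n\le\frac12\min\{N+2,\,N+1+\beta-\alpha\}$, then $\delta_j\le\gamma_j$ and $\alpha_j\le\beta_j$ for all $j<n$. Consequently

$$|P_n|\le\frac{(N+1+\beta-n)_n}{(\alpha+1)_n}\qquad\text{for }0\le\lambda\le N(N+s).$$

By the Chu–Vandermonde sum, equality holds at $y=N$.

## 4. Krawtchouk polynomials

Put $\alpha=p\tau$ and $\beta=q\tau$ in Lemma 2.1. Multiply $R_n$ and $U_n$ by $\tau$, divide the four constants by $\tau$, and let $\tau\to\infty$. By (1.2), the lemma remains true with

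$$\begin{gathered}
P_n=k_n(x,p,N),\qquad S_n=k_n(x,p,N-1),\\
R_n=\frac{k_n(x-1,p,N-1)}{p},\qquad U_n=\frac{k_{n-1}(x-1,p,N-2)}{p(N-1)},\\
\alpha_n=p,\qquad\beta_n=q,\qquad\gamma_n=N-n,\qquad\delta_n=n.
\end{gathered}\tag{4.1}$$

**Theorem 4.1.** *Identities a)–d) of Theorem 3.1 hold for the data (4.1), with $g_\ell=(p/q)^\ell$ and $w_\ell=\binom{N-1}{\ell}$. Moreover, for $n=0,\ldots,N$ and $x\in[0,N]$,*

$$|k_n(x,p,N)|\le\max\{1,(q/p)^n\}\prod_{N/2<j<n}\frac{j}{N-j}.$$

*For $n\le N/2+1$ the product is empty, which gives Dette's bound*

$$|k_n(x,p,N)|\le\max\{1,(q/p)^n\}=\max\{|k_n(0,p,N)|,\ |k_n(N,p,N)|\}.$$

**Proof.** The identities, inequality (3.4) and the endpoint values were derived from Lemma 2.1 and the normalizations $P_0=1$, $P_n(0)=1$ alone. They therefore apply to (4.1). ∎
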